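# Unipotent character sheaves, strata and Bruhat cells

Claude

*Autonomous unpublished manuscript*

## Introduction

**0.1.** Let $H$ be an adjoint simple group with Weyl group $W$ and simple reflections $\{s_i;i\in I\}$. Let $\kappa$ be a pinned automorphism of $H$, possibly trivial, and let $D=H\kappa$. For $r=0$ or $r$ prime, we write $H_r,D_r$ for these objects over $\mathbf C$ or $\bar{\mathbf F}_r$. Let $CS(D_r)$ be the set of unipotent character sheaves on $D_r$. The strata of $D_r$ are indexed by a subset $\mathrm{Irr}_*(W^\kappa)$ of $\mathrm{Irr}(W^\kappa)$, independent of $r$ ([L15], [L21]).

In [L22a] (for $\kappa=1$) and [L22b], Lusztig constructs a surjection
$$\tau:CS(D_r)\to \mathrm{Irr}_*(W^\kappa).$$
He parametrizes its fibre over $E$ by a set $c(E)^*$ of irreducible representations of certain finite groups. To evaluate $\tau(A)$, one moves $A$ to a bad characteristic, which depends on $A$, and applies the generalized Springer correspondence there. He asks for a description in characteristic $0$ ([L22a, 0.1]) and conjectures a direct description of $\tau$ ([L22b, 3.1]).

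That conjecture is false, see 4.1. In this paper we prove a different direct description. The map $\tau$ and the degrees of the representations in $c(E)^*$ are determined by the way character sheaves meet Bruhat cells. The description is the same in every characteristic and for every $\kappa$.

**0.2.** Let $\mathcal B$ be the variety of Borel subgroups of $H_r$. For $g\in D_r$ and $w\in W$ let
$$Y_w(g)=\{B\in\mathcal B;\ \mathrm{pos}(B,gBg^{-1})=w\}.$$
For a sequence $\mathbf s=(s_1,\dots,s_n)$ of simple reflections let
$$\bar Y_{\mathbf s}=\{(g,B_0,\dots,B_n)\in D_r\times\mathcal B^{n+1};\ \mathrm{pos}(B_{i-1},B_i)\in\{1,s_i\},\ B_n=gB_0g^{-1}\}.$$
Let $\bar K_{\mathbf s}$ be the direct image on $D_r$ of the constant sheaf of $\bar Y_{\mathbf s}$. The simple perverse constituents of these complexes form $CS(D_r)$. Let $v$ be an indeterminate. We set
$$m_{\mathbf s}(A)=\sum_i(-v)^i\,(A:{}^pH^i\bar K_{\mathbf s}),\qquad m_w(A)=\sum_{\mathbf s'}(-1)^{|\mathbf s|-|\mathbf s'|}m_{\mathbf s'}(A).$$
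In the second formula, $\mathbf s$ is a reduced expression of $w$ and $\mathbf s'$ runs over its $2^{|\mathbf s|}$ subsequences. The polynomials $m_w(A)$ can be computed from the character table of the Hecke algebra and the nonabelian Fourier matrices ([L85], [L09]).

By [L22b, 1.4] and [L22a, 1.4], each $A\in CS(D_r)$ is uniquely of the form $A'[E]$. Here:

- $J\subset I$ is $\kappa$-stable, with Levi subgroup $L_J$;
- $A'$ is a unipotent cuspidal character sheaf on $D_J=L_J\kappa$;
- $E$ is an irreducible representation of $\mathcal W_J=N_W(\kappa W_J)/W_J$, and $A'[E]$ is the corresponding summand of $\mathrm{ind}(A')$.

When $J=\emptyset$ we write $A_E$. The group $\mathcal W_J$ acts on the space $V_J$ of $\kappa$-fixed rational cocharacters of the centre of $L_J$. Let $z_J=\dim V_J$. We define
$$\Omega_J(E_1,E)=|\mathcal W_J|^{-1}\sum_{y\in\mathcal W_J}\frac{\mathrm{tr}(y,E_1)\,\mathrm{tr}(y,E)}{\det(v^2-y,V_J)},$$
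$$h_w(A'[E])=(-v)^{z_J}\sum_{E_1\in\mathrm{Irr}(\mathcal W_J)}m_w(A'[E_1])\,\Omega_J(E_1,E)\in\mathbf Q(v).$$

Let $W_{\min}$ be the set of elements of minimal length in their $\kappa$-conjugacy class. Let $\Phi:W_{\min}\to\mathrm{Irr}_*(W^\kappa)$ be Lusztig's surjection. Let $\le$ be the partial order on strata, for which the regular stratum is the largest. Both are recalled in 2.1. Let $\deg(A)$ be the degree of the element of $c(\tau(A))^*$ attached to $A$, see 2.4.

**Theorem 0.3.** *Let $r$ be arbitrary, let $A\in CS(D_r)$ and let $w\in W_{\min}$.*

*(a) If $h_w(A)\ne0$, then $\Phi(w)\le\tau(A)$.*

*(b) If $\Phi(w)=\tau(A)=E$, then $h_w(A)=\deg(A)\,h_w(A_E)\ne0$.*

**Corollary 0.4.** *The set $\{\Phi(w);\ w\in W_{\min},\ h_w(A)\neq0\}$ has a largest element, and this element is $\tau(A)$. For any $w\in\Phi^{-1}(E)$, the degrees of the representations in $c(E)^*$ are the ratios $h_w(A)/h_w(A_E)$, $A\in\tau^{-1}(E)$.*

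Thus the matrix $(h_w(A))$ is block triangular, and each diagonal block has rank one. When $c(E)$ is a single group, its order is the sum of the squares of these ratios.

**0.5.** Matrices of this kind, for the principal series, were used by Lusztig to compute $\Phi$ ([L11, 1.2]). They were used by Lusztig and Yun [LY] and by Lusztig [L24] to recover $\Phi$ from the Hecke algebra. In those papers $w$ is fixed and one extracts a representation of $W$. Here $A$ is fixed, and all induction series are treated together.

For cuspidal $A$, the theorem is close to [L02] and [L22a, 3.5]. Sums of characteristic functions over Bruhat cells also occur in the work of Geck [G19] and Hetz [H22].

Our proof uses the known properties of $\Phi$, and in 2.4, 2.5 it uses Lusztig's tables. It does not produce the group law of $c(E)$ in characteristic $0$, see 5.2.

**0.6.** *Notation.* For a prime $p$, we consider unipotent elements of $D_p$ only when $\kappa=1$ or $p$ is the order of $\kappa$. They form a variety $D_p^{un}$. For $u\in D_p^{un}$ we set $A(u)=Z_{H_p}(u)/Z_{H_p}(u)^0$. For a unipotent class $\gamma$, let $e_p(\gamma)\in\mathrm{Irr}_*(W^\kappa)$ be its Springer representation.

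For cuspidal $A'$, let $d(A')$ be the dimension of the variety of Borel subgroups of $L_J$ normalized by a general element of its support. Morphisms of complexes are taken in the equivariant derived category. In §1 we omit Tate twists.

## 1. Change of characteristic

**1.1.** Let $r$ be a prime and let $S$ be the spectrum of the ring of Witt vectors of $\bar{\mathbf F}_r$. We identify an algebraic closure of its fraction field with $\mathbf C$. The schemes $H,D,\bar Y_{\mathbf s}$ and the complexes $\bar K_{\mathbf s}$ are defined over $S$, and similarly for each $D_J$.

Since $\bar Y_{\mathbf s}$ is smooth over $S$ and proper over $D$, the complex $\bar K_{\mathbf s}$ is locally acyclic relative to $S$. Hence, for any direct summand of it, the special fibre is the complex of nearby cycles of the geometric generic fibre.

**Lemma 1.2.** *The restriction maps from $\mathrm{Hom}(\bar K_{\mathbf s},\bar K_{\mathbf s'}[i])$ over $S$ to the analogous spaces for $D_0$ and $D_r$ are isomorphisms.*

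Let $f:Z\to S$ be the quotient stack of $\bar Y_{\mathbf s}\times_D\bar Y_{\mathbf s'}$ by $H$. By proper base change and Poincaré duality for $\bar Y_{\mathbf s'}$, our space is $\mathrm{Hom}(f_!\bar{\mathbf Q}_l,\bar{\mathbf Q}_l[i+c])$ for a constant $c$. This identification is compatible with restriction to the fibres. So it suffices to show that $f_!\bar{\mathbf Q}_l$ has constant cohomology sheaves on $S$.

Write a point of $Z$ as $(g;B_0,\dots,B_n;B'_0,\dots,B'_m)$. We stratify $Z$ by the relative positions of all the pairs
$$(B_{i-1},B_i),\quad (B'_{j-1},B'_j),\quad (B_i,B'_0),\quad (B_n,B'_j).$$
A nonempty stratum is built in three steps.

1. Choose $(B_0,B'_0)$. This gives the classifying stack of a split connected solvable group.
2. Choose $B_1,\dots,B_n,B'_1,\dots,B'_m$ in turn. Each lies on a projective line with two marked sections: the preceding Borel subgroup, and the point nearest to $B'_0$ (resp. $B_n$). On the stratum these sections are equal or disjoint. So each choice is an isomorphism, an affine line bundle or a $\mathbf G_m$-torsor.
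3. Choose $g$. This is a torsor under $B_0\cap B'_0$.

In steps 2 and 3, the direct image with compact support of the constant sheaf is an iterated extension of shifted constant sheaves. The classifying stack in step 1 has constant cohomology sheaves over $S$. The lemma follows.

**Proposition 1.3.** *There is a bijection $sp:CS(D_0)\to CS(D_r)$, and likewise for each $D_J$, with the following properties.*

*(a) It preserves the polynomials $m_{\mathbf s}(A)$ and the spaces $\mathrm{Hom}(A_1,A[i])$.*

*(b) If $A'$ is cuspidal, then $sp(A')$ is cuspidal, $d(sp(A'))=d(A')$ and $sp(A'[E])=sp(A')[E]$.*

*In particular, $sp$ preserves $h_w$ and $\tau$.*

Let $K$ be a finite direct sum of shifts of complexes $\bar K_{\mathbf s}$. By the decomposition theorem [BBD], both geometric fibres of $K$ are direct sums of shifts of simple perverse sheaves. By 1.2, they have the same endomorphism algebra as $K$. Conjugacy classes of primitive idempotents therefore give a bijection between the isomorphism classes of indecomposable summands of the two fibres.

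Corresponding summands are the fibres of one complex over $S$. Nearby cycles preserve perversity [I94], so no shift occurs. This defines $sp$ and proves (a).

Induction commutes with base change. Up to shift, it takes the complex $\bar K_{\mathbf s}$ of $D_J$ to that of $D$. So $sp$ matches the summands of $\mathrm{ind}(A')$ with those of $\mathrm{ind}(sp(A'))$. In particular it preserves cuspidality.

The dimension of the support cannot increase under nearby cycles, so $d(sp(A'))\ge d(A')$. The number of cuspidal objects with a given $d$ is independent of $r$ ([L22a, 1.2], [L22b, 1.2]). Hence equality holds.

It remains to compare labels. In each fibre, $\mathrm{End}(\mathrm{ind}\,A')$ is a sum of lines $\mathcal L_x$, $x\in\mathcal W_J$, induced generically by deck transformations. Let $D_J^{reg}$ be the open subscheme of $D_J$ on which $\mathrm{Ad}(g)-1$ is invertible on $\mathrm{Lie}\,H/\mathrm{Lie}\,L_J$.

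Consider the pull-back to $D_J^{reg}$ of the scheme of pairs $(g,P)$, where $P$ is a parabolic subgroup of type $J$ normalized by $g$. The $\mathcal W_J$-conjugates of the standard parabolic subgroup give disjoint open and closed sections of it. So, over $S$, the pull-back of $\mathrm{ind}(A')$ has direct summands $x^*A'$, $x\in\mathcal W_J$.

In either fibre, the $\mathcal L_x$-component of an endomorphism vanishes if and only if its matrix entry from the summand $1$ to the summand $x$ vanishes. An entry which vanishes on the generic fibre vanishes on the special fibre, by functoriality of nearby cycles. Thus the lines $\mathcal L_x$ correspond.

The basis vectors of these lines are normalized by means of the summand $A'[1]$. This summand is singled out by the $a$-function of its two-sided cell ([L22b, 1.3]). That cell is determined by the polynomials $m_w$, so (a) implies (b).

Finally, $\tau(A'[E])$ depends only on $J$, $E$ and $d(A')$, which proves the last assertion.

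From now on we identify the sets $CS(D_r)$ by means of $sp$.

## 2. The smallest unipotent class in a Bruhat cell

**2.1.** Let $p$ be as in 0.6 and let $w\in W_{\min}$. We recall results of Lusztig: see [L11], [L12a], and [L12b] for $\kappa\ne1$. For exceptional groups in bad characteristic see also [G11].

(a) *There is a unipotent class $\Phi_p(w)$ of $D_p$ on which $Y_w(u)\ne\emptyset$, and which lies in the closure of every unipotent class with this property. The map $\Phi_p$ is surjective.*

(b) *If $w$ is elliptic and $u\in\Phi_p(w)$, then $\dim Z_{H_p}(u)=l(w)$.*

These statements hold also for $D_J$, with $l(w)+z_J$ in (b).

If $\kappa\ne1$, then $\Phi=e_p\Phi_p$ and $\le$ is the closure order on unipotent classes of $D_p$.

If $\kappa=1$, then $\le$ is generated by the closure orders in characteristics $2$ and $3$ ([L15, 2.6]), and $\Phi$ is defined as follows ([L15, §4]). Either $e_p\Phi_p(w)$ is independent of $p$, and this value is $\Phi(w)$. Or there is exactly one prime $p_0$ for which $\Phi_{p_0}(w)$ does not come from characteristic $0$, and $\Phi(w)=e_{p_0}\Phi_{p_0}(w)$. In the second case the other $\Phi_p(w)$ correspond to the unipotent piece containing $\Phi_{p_0}(w)$ ([L12a]), and $\Phi(w)$ is in the image of $e_p$ only for $p=p_0$. Hence in all cases:

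(c) *$\Phi(w)\le e_p\Phi_p(w)$, with equality if $\Phi(w)$ is in the image of $e_p$.*

The next lemma is essentially known (compare [L11, §5]). We include a proof valid for all $p$ and $\kappa$. It applies equally to $D_J$. Let $T$ be the abstract maximal torus.

**Lemma 2.2.** *Let $w\in W_{\min}$ be elliptic, let $g\in D_p$ and let $B\in Y_w(g)$. Then $Z_B(g)$ injects into $T^{w\kappa}$, and $Y_w(g)$ is smooth of pure dimension $l(w)$.*

A cyclic shift of $w$ replaces $Y_w(g)$ by a $Z_{H_p}(g)$-equivariantly isomorphic variety. By [GM97], [HN12], we may therefore assume that some twisted power of $w$ in the braid monoid is left divisible by the longest element.

The sequence $B,gBg^{-1},g^2Bg^{-2},\dots$ can then be transformed into one containing $B$ and a Borel subgroup opposed to $B$. Each step inserts or deletes a Borel subgroup $B_3$ lying on a minimal gallery between its two neighbours $B_1,B_2$. In such a step, $B_1\cap B_2\subset B_3$ and $\mathrm{Lie}\,B_3\subset \mathrm{Lie}\,B_1+\mathrm{Lie}\,B_2$.

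It follows that a unipotent element of $B$ commuting with $g$ is trivial. This gives the injection into $T$, and the image is clearly fixed by $w\kappa$.

It also follows that an $\mathrm{Ad}(g)$-invariant linear form on $\mathrm{Lie}\,H_p$ which vanishes on $\mathrm{Lie}\,B$ is zero. This says that the graph of $g$ in $\mathcal B\times\mathcal B$ is transversal to the orbit indexed by $w$. The second assertion follows.

For $w\in W_{\min}$, let $J(w)$ be the smallest $\kappa$-stable subset $J$ of $I$ with $w\in W_J$. Then $w$ is elliptic and of minimal length in $W_{J(w)}$ ([GP00], [HN12]). When $\kappa=1$, let $\nu(w)$ be the determinant of $1-w$ on the span of the roots of $W_{J(w)}$, divided by the index of connection of these roots.

**Lemma 2.3.** *Let $w\in W_{\min}$ and $u\in\gamma=\Phi_p(w)$.*

*(a) $Z_{H_p}(u)$ has finitely many orbits on $Y_w(u)$.*

*(b) For $B\in Y_w(u)$, the image $\Sigma_B$ of $Z_B(u)$ in $A(u)$ has order prime to $p$. This order divides $\det(1-w\kappa)$ if $w$ is elliptic, and it divides $\nu(w)$ if $\kappa=1$.*

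Let $P\supset B$ be the parabolic subgroup of type $J=J(w)$. It is normalized by $u$. Choose a Levi subgroup $L$ of $P$, and identify $D_J$ with the set of elements of $D_p$ normalizing $P$ and $L$. Choose a cocharacter $\lambda$, centralized by $D_J$, which defines $P$ and $L$.

Let $\bar u=\lim_{t\to0}\lambda(t)u\lambda(t)^{-1}\in D_J$. Then $B\in Y_w(\bar u)$ and $\bar u\in\bar\gamma$. So $\bar u\in\gamma$ by 2.1(a).

Let $\gamma^+$ be the set of elements of $\gamma$ which have a limit in $\gamma$ under $\lambda$. We show:

(c) *for $x\in\gamma\cap D_J$, the $P$-orbit of $x$ contains a neighbourhood of $x$ in $\gamma^+$.*

We may replace $\gamma$ by the homeomorphic variety $H_p/Z_{H_p}(x)$, formed with the reduced centralizer. There the attracting locus of $\lambda$ is smooth. Its tangent space at $x$ is the part of weights $\ge0$ in a quotient of $\mathrm{Lie}\,H_p$. This is the image of $\mathrm{Lie}\,P$, and (c) follows.

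By (c), $u$ is $P$-conjugate to $\bar u$. Changing $L$, we may assume that $u\in D_J$.

Let $\gamma_L$ be the class attached to $w$ by 2.1(a) for $D_J$. It lies in the closure of the $L$-class of $u$. By 2.1(a) for $D_p$, it is contained in $\gamma$. Applying (c) to $x\in\gamma_L$, we get $u\in\gamma_L$. Hence the parabolic subgroups $P$ arising from the various $B\in Y_w(u)$ are conjugate under $Z_{H_p}(u)$.

The $B\in Y_w(u)$ contained in $P$ form the variety $Y_w(u)$ of $D_J$. By 2.2, it has pure dimension $l(w)$, and the stabilizers in $Z_L(u)$ have dimension at most $z_J$. By 2.1(b), all $Z_L(u)$-orbits on it are open. This proves (a).

Let $U_P$ be the unipotent radical of $P$. We have $Z_B(u)=Z_{B\cap L}(u)\,Z_{U_P}(u)$. The second factor is contracted by $\lambda$, hence is connected. The first injects into $T^{w\kappa}$. This gives the first two assertions of (b).

Now let $\kappa=1$. The centre of $L$ is connected, since $H$ is adjoint. Lift the image of $u$ in $L_{ad}$ to a unipotent element of the simply connected cover $L_{sc}$. This lift is unique, so its centralizer maps onto the centralizer in $L_{ad}$. By 2.2 for $L_{sc}$, the group $\Sigma_B$ is a subquotient of $T_{sc}^w/Z(L_{sc})$. The order of this group divides $\nu(w)$. The lemma is proved.

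**2.4.** We say that $A=A'[E]$ is *visible* at $p$ if the support of $A'$ in characteristic $p$ contains unipotent elements. In this case
$$A|_{D_p^{un}}=IC(\bar\gamma_p(A),\mathcal E_p(A))[\dim\gamma_p(A)+z_J].\tag{a}$$
Here $(\gamma_p(A),\mathcal E_p(A))$ is the pair given by the generalized Springer correspondence ([L84b], [L04, II, 11.10]). As in [L22a], [L22b], the summands of $\mathrm{ind}(A')$ carry the same labels in that correspondence as in 0.2. If $A$ is not visible at $p$, its restriction to $D_p^{un}$ is zero.

We say that $A$ is *exceptional* if it is cuspidal, $d(A)=0$, and the type is $G_2$, $F_4$, $E_8$, ${}^2E_6$ or ${}^3D_4$. Then $\tau(A)=1$ (the regular stratum) and $\deg(A)=1$.

To $E\in\mathrm{Irr}_*(W^\kappa)$ we attach a set $Pr(E)$ of primes.

- If $\kappa\ne1$, it consists of the order of $\kappa$.
- If $\kappa=1$ and $H$ is classical, it is $\{2\}$.
- Otherwise it consists of the primes whose groups are boxed in the row of $E$ in [L22a, §2]. If that row shows one group common to all characteristics, we take $\{2\}$, unless the group is $S_3$ or $S_5$. In that last case any single prime may be taken.

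The definition of $\tau$ and the tables in [L22a, §2], [L22b, §2] give:

(b) *A non-exceptional $A$ lies in $\tau^{-1}(E)$ if and only if, for some $p\in Pr(E)$, it is visible at $p$ and $e_p\gamma_p(A)=E$. The element of $c(E)^*$ attached to $A$ is then the representation of $A(u)$ defining $\mathcal E_p(A)$.*

Thus $\deg(A)$ is the rank of $\mathcal E_p(A)$.

**Lemma 2.5.** *Let $w\in W_{\min}$, $E=\Phi(w)$ and $p\in Pr(E)$. In the case of a common group $S_3$ or $S_5$, let $p$ be suitably chosen. Then $e_p\Phi_p(w)=E$, and all the groups $\Sigma_B$ of 2.3 are trivial.*

The first assertion follows from 2.1(c). If $A(u)$ is a $p$-group, the second follows from 2.3(b). This settles the classical types, twisted or not. By the tables, two cases remain.

The first case is that of a common group $S_3$ or $S_5$, in type $E_6$, $E_7$ or $E_8$. A parabolic subgroup of $W$ has at most one irreducible factor not of type $A$, and factors of type $A$ contribute $1$ to $\nu(w)$. The list of elliptic classes [GP00] shows that $\nu(w)$ is a power of a prime, possibly $1$, unless $w$ is of type $A_5+A_2+A_1$ in $E_8$. That class is sent by $\Phi$ to the unipotent class $A_5+A_1$, whose component group is trivial, so it does not occur here. We choose $p$ such that $\nu(w)$ is a power of $p$ and apply 2.3(b).

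The second case consists of the seven strata below. Each corresponds to a distinguished unipotent class, and $\Phi^{-1}(E)$ is contained in a single elliptic class ([L11, 4.3], [L12b]). We write $f_n$ for the $n$-th cyclotomic polynomial and $\mathcal C_n$ for a cyclic group of order $n$.

| type | $E$ | $p$ | $A(u)$ | char. polynomial of $w\kappa$ | $\det(1-w\kappa)$ |
|---|---|---|---|---|---|
| $G_2$ | $\theta'$ | 3 | $\mathcal C_2$ | $f_3$ | 3 |
| $F_4$ | $\chi_{12}$ | 2 | $S_3$ | $f_4^2$ | 4 |
| $E_8$ | $112_3$ | 3 | $\mathcal C_2\times\mathcal C_3$ | $f_6f_{18}$ | 1 |
| $E_8$ | $1400_7$ | 2 | $S_3\times\mathcal C_2$ | $f_6^2f_{12}$ | 1 |
| $E_8$ | $2240_{10}$ | 3 | $\mathcal C_2$ | $f_3f_9$ | 9 |
| ${}^2E_6$ | $12_4$ | 2 | $S_4$ | $f_6^3$ | 1 |
| ${}^3D_4$ | $2_1$ | 3 | $S_3$ | $f_6^2$ | 1 |

In each row the determinant is a power of $p$. So 2.3(b) applies again.

## 3. Proof of the theorem

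**3.1.** We work in characteristic $p>0$, with a split structure over a sufficiently large field $\mathbf F_q$. Let $N=\dim H$. We give each cuspidal $A'$ a Weil structure of weight $0$. For $q$ large, the induced structure on $\mathrm{ind}(A')$ commutes with $\mathcal W_J$, and so defines one on each $A'[E]$. We write $\chi_A$ for the characteristic function of $A$ and $A^*$ for its Verdier dual.

If one of $A_1,A$ is cuspidal, then
$$|H(\mathbf F_q)|^{-1}\sum_{g\in D(\mathbf F_q)}\chi_{A_1}(g)\chi_{A^*}(g)=q^{-N}\delta_{A_1,A}.\tag{a}$$
Indeed, the left side is $q^{-N}$ times the alternating trace of Frobenius on the dual of $\bigoplus_i\mathrm{Hom}(A_1,A[i])$. By 1.3(a), this space can be computed in characteristic $0$. There, cuspidal character sheaves are clean, have zero parabolic restrictions, and live on classes with unipotent connected centralizer ([L85], [L09]). So the space is zero if $A_1\ne A$, and it consists of the scalars if $A_1=A$.

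Now let $p$ be as in 0.6, and let $A=A'[E]$ be visible at $p$. Then
$$|H(\mathbf F_q)|^{-1}\sum_{u\in D^{un}(\mathbf F_q)}\chi_{A_1}(u)\chi_{A^*}(u)=\begin{cases}q^{-N}\,\Omega_J(E_1,E)|_{v^2=q}&\text{if }A_1=A'[E_1],\\ 0&\text{otherwise.}\end{cases}\tag{b}$$
This is the orthogonality of generalized Green functions ([L85, II, V], [L04, IV]). Note that distinct visible $A'$ give distinct cuspidal local systems, since they come from the adjoint quotient of $L_J$.

The orthogonality relations use cleanness of the cuspidal data. This is known for $\kappa=1$ [L12c] and in classical types [L09], which covers all $J\ne I$. A cuspidal sheaf on $D_p$ itself has support contained in $D^{un}_p$ or disjoint from it, and for such a sheaf (b) follows from (a).

**3.2.** We use the following principle. Suppose that $\sum_jn_j\alpha_j^m=0$ for all $m\ge1$, where $n_j\in\mathbf Q$ and the $\alpha_j$ are Weil numbers. Then $\sum_jn_jv^{\mathrm{wt}(\alpha_j)}=0$. Thus an identity of Frobenius traces, valid over all extensions of $\mathbf F_q$, gives an identity of weight polynomials.

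Let $k_w(g)=|Y_w(g)(\mathbf F_q)|$. By inclusion and exclusion, $k_w$ is the alternating sum of the functions $\chi_{\bar K_{\mathbf s'}}$, with $\mathbf s'$ as in 0.2. Since ${}^pH^i\bar K_{\mathbf s'}$ is pure of weight $i$, we have
$$k_w=\sum_{A_1}\mathrm{tr}(F,M_w(A_1))\,\chi_{A_1}.\tag{a}$$
Here $M_w(A_1)$ is a virtual Frobenius module with weight polynomial $m_w(A_1)$.

For a conjugacy class $\gamma$, let $\mathfrak B_w^\gamma=\{(g,B);\ g\in\gamma,\ B\in Y_w(g)\}$. Let $P_w^\gamma\in\mathbf Q(v)$ be its weight polynomial divided by that of $H_p$. It is nonzero when $\mathfrak B_w^\gamma\neq\emptyset$.

**Proposition 3.3.** *Let $w\in W_{\min}$. Let $A=A'[E]$ be visible at $p$, with $\gamma=\gamma_p(A)$ and $\mathcal E=\mathcal E_p(A)$.*

*(a) If $\Phi_p(w)\not\subset\bar\gamma$, then $h_w(A)=0$.*

*(b) If $\Phi_p(w)=\gamma$ and all $\Sigma_B$ are trivial, then $h_w(A)=\mathrm{rank}(\mathcal E)\,(-v)^{2N-\dim\gamma}P_w^\gamma$.*

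By 3.2(a) and 3.1(b),
$$|H(\mathbf F_q)|^{-1}\sum_{u\in D^{un}(\mathbf F_q)}k_w(u)\chi_{A^*}(u)=q^{-N}\sum_{E_1}\mathrm{tr}(F,M_w(A'[E_1]))\,\Omega_J(E_1,E)|_{v^2=q}.\tag{c}$$
The same holds over all extensions of $\mathbf F_q$. We clear denominators and apply the principle in 3.2. The right side of (c) becomes $(-v)^{-2N-z_J}h_w(A)$.

By 2.4(a), only $u\in\bar\gamma$ contribute to the left side. By 2.1(a), only classes whose closure contains $\Phi_p(w)$ contribute. This proves (a).

In case (b), only $\gamma$ contributes. By 2.3(a), $\mathfrak B_w^\gamma$ is a finite union of $H_p$-orbits. Since the groups $\Sigma_B$ are trivial, the pull-back of the dual of $\mathcal E$ to each orbit is geometrically constant.

The restriction of $\mathrm{ind}(A')$ to $D^{un}_p$ is pure, being a proper direct image of a pure complex. After enlarging $q$, we may therefore assume that Frobenius acts on all these constant local systems by one scalar $\alpha$, of weight $-\dim\gamma-z_J$. The left side of (c) is then
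$$(-1)^{\dim\gamma+z_J}\,\alpha\ \mathrm{rank}(\mathcal E)\ |\mathfrak B_w^\gamma(\mathbf F_q)|\,/\,|H(\mathbf F_q)|.$$
Passing to weights gives $(-v)^{-\dim\gamma-z_J}\,\mathrm{rank}(\mathcal E)\,P_w^\gamma$. This proves (b).

**3.4.** We prove Theorem 0.3 for non-exceptional $A$. By 1.3, we may compute $h_w(A)$ in any characteristic. Let $E=\tau(A)$, and let $p\in Pr(E)$ be as in 2.4(b).

If $h_w(A)\ne0$, then 3.3(a) and 2.1(c) give
$$\Phi(w)\le e_p\Phi_p(w)\le e_p\gamma_p(A)=E.$$
This is 0.3(a).

Suppose that $\Phi(w)=E$, and choose $p$ as in 2.5 where there is a choice. Then 3.3(b) applies both to $A$ and to $A_E$, with the same class $\gamma$. The local system attached to $A_E$ is constant. Hence
$$h_w(A_E)=(-v)^{2N-\dim\gamma}P_w^\gamma\ne0,\qquad h_w(A)=\deg(A)\,h_w(A_E).$$
This is 0.3(b).

**3.5.** Let $A$ be exceptional. Then $\tau(A)=1$ is the largest stratum, so 0.3(a) is trivial. If $\Phi(w)=1$, then $w$ is a (twisted) Coxeter element. In the five types concerned, the characteristic polynomial of $w\kappa$ is $f_6,f_{12},f_{30},f_{18},f_{12}$ respectively. So $T^{w\kappa}=1$.

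We work in a characteristic $>5$. Up to shift, $A$ is the extension by zero of a local system of rank one on a regular class $\sigma$. By 2.2, the group acts freely on $\mathfrak B_w^\sigma$. It acts transitively, by Steinberg's cross-section theorem [St65] and its twisted form [M03].

We now argue as in 3.3(b), using 3.1(a) in place of 3.1(b). Since $z_I=0$, we obtain
$$h_w(A)=m_w(A)=(-v)^{2N-\dim\sigma}.$$

Let $\gamma$ be the regular unipotent class, in a characteristic $p$ as in 0.6. Then $\mathfrak B_w^\gamma$ is also a single free orbit ([St65], and [L14] for $\kappa\ne1$). Thus $P_w^\gamma=1$. Since $\dim\gamma=\dim\sigma$, we see from 3.3(b) that $h_w(A)=h_w(A_E)$ for $E=1$.

This completes the proof of Theorem 0.3. Corollary 0.4 follows, since $\Phi$ is surjective.

## 4. Examples

**4.1.** For a character sheaf $A$, consider the strata $X$ such that a shift of $A$ is a sheaf (in a single degree) on the union of the strata $\ge X$. The conjecture in [L22b, 3.1] says that $\tau(A)$ is the unique minimal such $X$.

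Let $H=PGL_3(\mathbf C)$. There are three strata, totally ordered, and $\tau$ is a bijection. We shift $\bigoplus_EA_E^{\oplus\dim E}$ so that its generic stalks are in degree $0$. At a semisimple element of the middle stratum, its stalk in degree $2$ is
$$\mathrm{Ind}_{S_2}^{S_3}(\mathrm{sign}).$$
This contains both the reflection representation and the sign representation.

For each of these two $E$, the complex $A_E$ is therefore nonzero in two different degrees on the union of the two largest strata. So the only admissible $X$ is the regular stratum in both cases. The conjecture fails, and it cannot be repaired by relabelling the sheaves.

**4.2.** Let $H$ be of type $G_2$, let $c$ be a Coxeter element, and let $t=v^2$. We use the notation of [L22a, 2.4], so that $\theta'$ is the reflection representation. Then
$$\Phi(c)=1,\qquad \Phi(c^2)=\theta',\qquad \Phi(c^3)=\theta''.$$
Let $C$ be the cuspidal sheaf with $d=1$. The three cuspidal sheaves with $d=0$ are $C_2$, which is self-dual, and $C_3^\pm$. The Fourier matrix of $S_3$ gives the following values of $v^{-14}h_w(A)$.

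| $w$ | $A_1$ | $C_2$ | $C_3^\pm$ | $A_{\theta'}$ | $C$ | $A_{\theta''}$ |
|---|---|---|---|---|---|---|
| $c$ | $t$ | $t$ | $t$ | $0$ | $0$ | $0$ |
| $c^2$ | $t^3+t$ | $0$ | $-t^2$ | $t^2$ | $t^2$ | $0$ |
| $c^3$ | $t^5+t^3+t$ | $-2t^3$ | $0$ | $t^4+t^2$ | $-2t^3$ | $t^3$ |

The remaining three sheaves give $0$ in these rows. One reads off
$$\tau^{-1}(1)=\{A_1,C_2,C_3^\pm\},\qquad \tau^{-1}(\theta')=\{A_{\theta'},C\},\qquad \tau^{-1}(\theta'')=\{A_{\theta''}\}.$$
The second fibre gives a group of order $2$, as in Lusztig's table, although the component group of the subregular class in characteristic $0$ is $S_3$.

Note that $m_{c^2}(A_{\theta'})=0$. So the theorem would be false with $m_w$ in place of $h_w$.

## 5. Concluding remarks

**5.1.** Lusztig identifies $CS(D_r)$ with the set of unipotent representations of the finite group of type $(W,\kappa)$. The weight polynomial of such a representation in the cohomology of the Deligne–Lusztig variety $X_w$ is given by the same Hecke algebra traces and Fourier matrices as $m_w$, up to normalization ([L84a]). Under this identification, Corollary 0.4 describes the partition of the unipotent representations by strata in terms of these cohomology groups and Harish-Chandra series. This extends the observations on the regular stratum and on cuspidal representations in [L22a, 3.4, 3.5].

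**5.2.** Theorem 0.3 gives the character degrees of the groups $c(E)$ without passing to bad characteristic. It does not give the groups themselves.

There is a natural candidate when $w$ is elliptic. Cyclic shifts act on $Y_w(u)$ and commute with $Z_{H_p}(u)$, see [L11b]. When $Z_{H_p}(u)$ acts transitively on $Y_w(u)$, Lemma 2.5 shows that the components of $Y_w(u)$ form a torsor under $A(u)$. One then obtains a homomorphism to $A(u)$ from the centralizer of $w\kappa$ in the braid group, and this centralizer does not depend on $p$.

If these homomorphisms are surjective, then the groups from different characteristics which make up $c(E)$ are quotients of one group. We have not proved this.
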